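\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vmo}{\operatorname{vm}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\qp}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Th}{\mathring{\mathcal{T}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Thresholding without the Gibbs Phenomenon]{Thresholded Framelet Expansions with High Vanishing Moments and without the Gibbs Phenomenon}
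\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated expansions in a tight framelet with two vanishing moments are known to overshoot at every jump. We show that this conflict between vanishing moments and the Gibbs phenomenon disappears when truncation is replaced by thresholding. Every compactly supported $C^1$ spline tight framelet in dimension one or two, and every $C^1$ Daubechies wavelet on the line, can be averaged over finitely many shifts and dilations to give a tight framelet whose soft thresholding is monotone across every straight edge. Smoothness and vanishing moments are preserved. Consequently there is no overshoot at any jump or $C^1$ edge, and on the line the total variation converges for piecewise smooth functions. With a slightly different shrinkage rule the result holds for every compactly supported $C^1$ tight framelet in every dimension. For hard thresholding we prove a dichotomy: two synthesis vanishing moments force the Gibbs phenomenon, while on the line there are dual framelets with arbitrarily many analysis vanishing moments for which it never occurs.
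\end{abstract}

\maketitle

\section{Introduction}

Wavelets and framelets with many vanishing moments represent piecewise smooth functions by few large coefficients. Compression and denoising exploit this by discarding the small coefficients, and the familiar price is ringing near jumps and edges. The purpose of this paper is to show that this price can be avoided.

Fourier partial sums overshoot a jump by about nine percent of its height, however many terms are taken. The corresponding Gibbs phenomenon for wavelet expansions truncated at a fixed level was studied by Kelly \cite{kel} and by Shim and Volkmer \cite{sv}. Han \cite{han19} traced it to a moment identity. He proved that a compactly supported continuous dual framelet exhibits it at every point once the synthesis generators have two vanishing moments. In particular, no such tight framelet escapes it. He then raised the problem of avoiding the Gibbs phenomenon while keeping high vanishing moments.

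We study this problem for thresholding \cite{dj}, where vanishing moments pay off in the presence of jumps. Coifman and Donoho \cite{cd} observed that thresholding produces ``pseudo-Gibbs'' oscillations, and that averaging over shifts (cycle spinning) reduces them. Such averages have been interpreted as scale spaces and integrodifferential equations \cite{cl,dw}. Maximum principles and monotonicity have been proved for single-level shift-invariant Haar shrinkage \cite{mws,swbmw}, which has one vanishing moment. Remedies of higher order adapt the transform to the data \cite{cz} or solve a total variation problem \cite{df}; see \cite{ldlsz} for recent work of the latter kind. As far as we know, no fixed framelet with two or more vanishing moments was known whose thresholding is free of overshoot.

Let us fix the notation. All functions are real-valued, and $g_{j;k}:=2^{jd/2}g(2^j\cdot-k)$ for $j\in\Z$, $k\in\Z^d$. Let $\phi,\tilde\phi,\psi,\tilde\psi$ be finite vectors of compactly supported continuous functions on $\R^d$, with entries $\phi^\ell$, $\psi^\ell$ and so on. Put $\qp_jf:=\sum_{\ell,k}\la f,\tilde\phi^\ell_{j;k}\ra\phi^\ell_{j;k}$. We call $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$ a \emph{dual framelet} if $\{\phi^\ell_{0;k}\}\cup\{\psi^\ell_{j;k}:j\ge0\}$ and its counterpart with tildes are Bessel systems and
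\[
f=\qp_0f+\sum_{j\ge0}\sum_{\ell,k}\la f,\tilde\psi^\ell_{j;k}\ra\psi^\ell_{j;k},\qquad f\in L_2(\R^d).
\]
If $\tilde\phi=\phi$ and $\tilde\psi=\psi$, then $\{\phi;\psi\}$ is a \emph{tight framelet}. Orthonormal wavelets are special cases. We write $\vmo(\psi)\ge m$ if all entries of $\psi$ annihilate the polynomials of degree less than $m$. Every dual framelet satisfies
\begin{equation}\label{cascade}
\int\psi=\int\tilde\psi=0,\qquad \qp_j1=1,\qquad
\qp_{j+1}f-\qp_jf=\sum_{\ell,k}\la f,\tilde\psi^\ell_{j;k}\ra\psi^\ell_{j;k}\quad(j\in\Z)
\end{equation}
for locally square integrable $f$; see \cite{han12} and \cite[Proposition~3.1]{han19}.

For $\gl>0$, \emph{hard thresholding} is the rule $\eta_\gl(c)=c$ for $|c|>\gl$ and $\eta_\gl(c)=0$ otherwise. For $0<\alpha\le1$ we also use the rule
\begin{equation}\label{rule}
\eta_\gl(c):=\sgn(c)\max\{|c|-\gl^\alpha|c|^{1-\alpha},0\}.
\end{equation}
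It too vanishes exactly on $[-\gl,\gl]$, and for $\alpha=1$ it is \emph{soft thresholding}. Put $\rho_\gl(c):=c-\eta_\gl(c)$ and $\sigma:=\alpha d/2$, with $\alpha:=1$ for hard thresholding. The thresholded expansion of a bounded function $f$ is
\begin{equation}\label{T}
\T_\gl f:=\qp_0f+\sum_{j\ge0}\sum_{\ell,k}\eta_\gl(\la f,\tilde\psi^\ell_{j;k}\ra)\psi^\ell_{j;k}.
\end{equation}
The coefficients are $O(2^{-jd/2})$, so they are all at most $\gl$ in modulus from some level $J$ on. If the negative levels are thresholded as well, we obtain the homogeneous version
\begin{equation}\label{Th}
\Th_\gl f:=\qp_Jf-\sum_{j<J}\sum_{\ell,k}\rho_\gl(\la f,\tilde\psi^\ell_{j;k}\ra)\psi^\ell_{j;k}.
\end{equation}
Level $j$ of this series is uniformly $O(\gl^\alpha2^{j\sigma})$. By \eqref{cascade}, $\Th_\gl f$ does not depend on $J$, and $\T_\gl f-\Th_\gl f$ is the sum of the levels $j<0$, which is $O(\gl^\alpha)$. For a unit vector $\theta$ and $t\in\R$, let $s_{\theta,t}(x):=\sgn(\theta\cdot x-t)$ and $\partial_\theta:=\theta\cdot\nabla$. Our main result is the following.

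\begin{theorem}\label{thm:main}
Let $\{\phi;\psi\}$ be a compactly supported $C^1$ tight framelet in $L_2(\R^d)$, and use the rule \eqref{rule} with $0<\alpha\le\min\{1,2/d\}$. If $\alpha=1$, assume also one of the following.
\begin{enumerate}
\item[(a)] The entries of $\psi$ are piecewise polynomial on finitely many simplices.
\item[(b)] $d=1$, and there is a compactly supported continuous vector function $g$ such that the entries of $g$ and $\psi$ are finite linear combinations of the entries of $g(2\cdot-k)$, $k\in\Z$.
\end{enumerate}
Then there are odd positive integers $M_1,\dots,M_N$ such that
\begin{equation}\label{PhiPsi}
\Phi:=N^{-1/2}\big(M_i^{-d}\phi(\cdot/M_i)\big)_{i=1}^N,\qquad
\Psi:=N^{-1/2}\big(M_i^{-d}\psi(\cdot/M_i)\big)_{i=1}^N
\end{equation}
form a tight framelet $\{\Phi;\Psi\}$ whose thresholding satisfies
\begin{equation}\label{monotone}
\partial_\theta\Th_\gl s_{\theta,t}(x)>0\quad\mbox{and}\quad|\Th_\gl s_{\theta,t}(x)|<1\qquad\mbox{for all }x,\ \theta,\ t\mbox{ and }\gl>0.
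\end{equation}
\end{theorem}

Clearly $\Psi$ has the smoothness and the vanishing moments of $\psi$. Thresholding in $\{\Phi;\Psi\}$ is cycle spinning combined with an average over dilations. If $\T^0$ denotes \eqref{T} for the original framelet, then
\[
\T_\gl f(x)=\frac1N\sum_{i=1}^NM_i^{-d}\sum_{b\in\{0,\dots,M_i-1\}^d}\Big[\T^0_{\gl\sqrt N}f(M_i\cdot+b)\Big]\Big(\frac{x-b}{M_i}\Big).
\]
There is no conflict with \cite{han19}. The error $s_{\theta,t}-\Th_\gl s_{\theta,t}$ decays only like the power $-\sigma$ of the distance to the edge, so its first moment diverges and the moment identity gives no information.

The paper is organized as follows. In Section~\ref{sec:soft} we deduce from Theorem~\ref{thm:main} that there is no Gibbs phenomenon at jumps and $C^1$ edges, and that the total variation converges. In Section~\ref{sec:obs} we show that the moment obstruction survives for hard thresholding, and for soft thresholding when $d\ge5$. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. In Section~\ref{sec:hard} we construct dual framelets of arbitrarily high order whose hard thresholding never overshoots. Throughout, $L\ge1$ is such that the generators under discussion vanish for $|x|\ge L$, and $\mu_j:=\gl2^{jd/2}$. For both kinds of rule,
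\begin{equation}\label{normalize}
\eta_\gl(\la f,\tilde\psi^\ell_{j;k}\ra)\psi^\ell_{j;k}=\eta_{\mu_j}\big(2^{jd/2}\la f,\tilde\psi^\ell_{j;k}\ra\big)\psi^\ell(2^j\cdot-k),
\end{equation}
and the same holds with $\rho$ in place of $\eta$.

\section{Gibbs Phenomenon of Soft Thresholding}\label{sec:soft}

In this section we pass from straight edges to general functions.

\begin{definition}\label{def:edge}
A bounded measurable function $f$ has an \emph{edge at $x_0$ with values $a\pm b$} if
\[
\inf_{\theta,t}\ \delta^{-d}\int_{|y-x|<\delta}|f(y)-a-b\,s_{\theta,t}(y)|\,dy\to0\qquad\mbox{as }(x,\delta)\to(x_0,0).
\]
The operators $\T_\gl$ \emph{exhibit the Gibbs phenomenon} at this edge if
\[
\limsup_{(x,\gl)\to(x_0,0)}|\T_\gl f(x)-a|>|b|.
\]
\end{definition}

The definition covers points of continuity ($b=0$) and jumps on the line. It also covers a point of a $C^1$ hypersurface at which $f$ has a limit from each side. Overshoot of either value on either side of the edge counts as Gibbs phenomenon.

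\begin{lemma}\label{lem:local}
Consider a dual framelet and the rule \eqref{rule}. If $|\Th_\gl s_{\theta,t}|\le1$ for all $\gl,\theta,t$, then $\T_\gl$ does not exhibit the Gibbs phenomenon at any edge of any bounded function.
\end{lemma}

\begin{proof}
Let $C_0:=2(1+|b|+\|f\|_\infty)\max_\ell\|\tilde\psi^\ell\|_1$, and let $J=J(\gl)$ be the least integer with $\mu_J\ge C_0$. Then $J\to\infty$ as $\gl\to0$, and \eqref{Th} holds with this $J$ for $f$ and for every $bs_{\theta,t}$. Fix $n\in\N$. For all these functions, the levels $j<J-n$ of \eqref{Th} contribute $O(2^{-n\sigma})$.

The value at $x$ of $\qp_Jf$ and of the levels $J-n\le j<J$ depends only on $f$ in the ball of radius $2L2^{n-J}$ about $x$. Choose $s=s_{\theta,t}$ for this ball as in Definition~\ref{def:edge}. Since $\rho_\mu$ is $1$-Lipschitz, replacing $f$ by $a+bs$ changes these terms by $o(1)$ as $(x,\gl)\to(x_0,0)$. By \eqref{cascade},
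\[
\T_\gl f(x)=a+\Th_\gl(bs)(x)+o(1)+O(2^{-n\sigma}).
\]
For $b\ne0$ we have $\Th_\gl(bs)=b\Th_{\gl/|b|}s$. So in all cases $|\Th_\gl(bs)|\le|b|$, and we let $n\to\infty$.
\end{proof}

We write $\Var$ for the essential total variation on $\R$. A function is piecewise $C^m$ if it has finitely many pieces, each $C^m$ up to its endpoints.

\begin{theorem}\label{thm:soft}
Let $\T_\gl$ be thresholding in the tight framelet $\{\Phi;\Psi\}$ of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] $\T_\gl$ does not exhibit the Gibbs phenomenon at any edge of any bounded function.
\item[(ii)] Let $d=\alpha=1$ and $\vmo(\psi)\ge m\ge2$. If $f$ is compactly supported and piecewise $C^m$, then $\Var(\T_\gl f)\to\Var(f)$ as $\gl\to0$. Moreover, for $n:=\gl^{-2/(2m+1)}\ge1$, the expansion $\T_\gl f$ has $O(n)$ nonzero terms and $\|f-\T_\gl f\|_2=O(n^{-m})$.
\end{enumerate}
\end{theorem}

\begin{proof}
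Item (i) follows from \eqref{monotone} and Lemma~\ref{lem:local}.

For (ii), write $f=g+\sum_if_i$, where $f_i=b_i\sgn(\cdot-t_i)$ with distinct $t_i$, and $g$ is continuous, piecewise $C^2$ and constant near $\pm\infty$. For an index $\gamma=(j,k,\ell)$ with $j\ge0$, let $c_\gamma(h):=2^{j/2}\la h,\Psi^\ell_{j;k}\ra$. At level $j$, boundedly many $c_\gamma(g)$ are $O(2^{-j})$, another $O(2^j)$ are $O(4^{-j})$, and the rest vanish. Hence $\sum_\gamma|c_\gamma(g)|<\infty$. Almost everywhere,
\[
\T_\gl f-g-\sum_i\T_\gl f_i=-\sum_\gamma\Big(\rho_{\mu_j}(c_\gamma(f))-\sum_i\rho_{\mu_j}(c_\gamma(f_i))\Big)\Psi^\ell(2^j\cdot-k).
\]
Each bracket tends to $0$ with $\gl$. For all but finitely many $\gamma$, at most one $c_\gamma(f_i)$ is nonzero, and then the bracket is bounded by $|c_\gamma(g)|$. By dominated convergence, the variation of the left-hand side tends to $0$.

Also $\Var(\T_\gl f_i-\Th_\gl f_i)\le C\sum_{j<0}\mu_j\to0$, and $\Var(\Th_\gl f_i)=2|b_i|$ by monotonicity. Thus
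\[
\limsup_{\gl\to0}\Var(\T_\gl f)\le\Var(g)+2\sum_i|b_i|=\Var(f).
\]
By (i), $\T_\gl f\to f$ almost everywhere, so lower semicontinuity gives the matching lower bound.

The last assertion is the usual count. At level $j$, boundedly many coefficients of $f$ are $O(2^{-j/2})$, another $O(2^j)$ are $O(2^{-j(m+1/2)})$, and the rest vanish. So $O(n)$ of them exceed $\gl$, and the Bessel property gives
\[
\|f-\T_\gl f\|_2^2\le\sum\min\{|\la f,\Psi^\ell_{j;k}\ra|,\gl\}^2=O(n\gl^2)=O(n^{-2m}).\qedhere
\]
\end{proof}

For every $m\ge3$ there is a compactly supported tight framelet on $\R$ that consists of $C^{m-2}$ splines and has $m$ vanishing moments (\cite{chs,dhrs}; see \cite[Theorem~6.4.1]{hanbook} for the nonhomogeneous form). This framelet and its tensor square satisfy (a). Hence we have

\begin{cor}
Let $d\in\{1,2\}$ and $m,r\in\N$. There is a compactly supported $C^r$ tight framelet in $L_2(\R^d)$ with at least $m$ vanishing moments whose soft thresholding does not exhibit the Gibbs phenomenon at any edge.
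\end{cor}

The $C^1$ Daubechies wavelets \cite{daub} satisfy (b). Their tensor products are covered in every dimension by any $\alpha<1$ with $\alpha\le2/d$.

\section{Gibbs Phenomenon Forced by Two Vanishing Moments}\label{sec:obs}

In this section we show that neither the choice of rule nor a restriction on $\alpha d$ can be dropped from Theorem~\ref{thm:main}. The proof localizes the first-moment argument of \cite{sv,han19}.

\begin{prop}\label{prop:obs}
Consider a dual framelet in $L_2(\R^d)$ with Lipschitz $\phi,\psi$ and $\vmo(\psi)\ge2$. Let $f(x)=\sgn(x_1-t)$. Assume that we use either
\begin{enumerate}
\item[(i)] hard thresholding, and $t$ is rational; or
\item[(ii)] the rule \eqref{rule} with $\alpha d>4$, for example soft thresholding with $d\ge5$.
\end{enumerate}
Then $\T_\gl$ exhibits the Gibbs phenomenon at some point of the edge $\{x_1=t\}$.
\end{prop}

\begin{proof}
Let $\gl$ be small and let $J$ be as in the proof of Lemma~\ref{lem:local}. Average $\T_\gl f$ over $(x_2,\dots,x_d)\in[0,1]^{d-1}$, and denote the result by $g(w)$, where $w=x_1-t$. Then $g$ is Lipschitz with constant $C2^J$. Moreover $\sgn-g=\sum_{j\ge0}r_j$ with bounded partial sums, where $r_j$ is the average of the $\rho$-terms of level $j$. Each $r_j$ is supported in $|w|\le2L2^{-j}$ and has two vanishing moments.

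Let $R:=2L2^{n-J}$. Only the levels $j<J-n$ contribute to
\[
X:=\int_{-R}^Rw\,(\sgn w-g(w))\,dw.
\]
In case (i), the numbers $2^{jd/2}\la f,\tilde\psi^\ell_{j;k}\ra$ with $j\ge0$ take finitely many values, while $\mu_j\le C2^{-nd/2}$ for $j<J-n$. So $X=0$ if $n$ is large enough, independently of $\gl$. In case (ii), $|r_j|\le C2^{(j-J)\sigma}$ with $\sigma>2$, so $|X|\le C2^{n(2-\sigma)}4^{-J}$.

By the Lipschitz bound there is $\delta\in(0,1)$, independent of $\gl$ and $n$, such that the integrand is at least $|w|/2$ on one of the intervals between $0$ and $\pm\delta2^{-J}$. If $|g|\le1+\gep$ on $[-R,R]$ with $\gep\ge0$, it follows that $X\ge\delta^24^{-J-1}-\gep R^2$. Fix $n$ so that $|X|\le\delta^24^{-J}/8$. Then $\gep\ge\delta^2/(32L^24^n)$ for all small $\gl$. Since $R\to0$ and $[0,1]^{d-1}$ is compact, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

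We first study the limit of cycle spinning over all shifts. We then average this limit over dilations, and finally discretize both averages.

Note that $0<\sigma\le1$. The functions $\eta_\mu$ and $\rho_\mu$ are odd, nondecreasing and $1$-Lipschitz, and $|\rho_\mu(c)|=\min\{|c|,\mu^\alpha|c|^{1-\alpha}\}$. For every tight framelet,
\[
\Th_{2^{d/2}\gl}s_{\theta,t}(x)=\Th_\gl s_{\theta,t/2}(x/2).
\]
So it suffices to treat $1\le\gl\le2^{d/2}$, and then $\mu_j^\alpha\asymp2^{j\sigma}$. Fix $J\ge0$ with $2^{Jd/2}\ge\max_\ell\|\psi^\ell\|_1$. The constants $C,\kappa>0$ may change from line to line. They and all moduli of continuity below are independent of $\theta$, $\gl$ and $j$.

Define
\[
c^\ell(u)=c^\ell_\theta(u):=\int\sgn(\theta\cdot y-u)\psi^\ell(y)\,dy,\qquad\mbox{so that}\quad
2^{jd/2}\la s_{\theta,t},\psi^\ell_{j;k}\ra=c^\ell(2^jt-\theta\cdot k).
\]
The integrals of $\psi^\ell$ and $\partial_\theta\psi^\ell$ over the hyperplane $\theta\cdot y=u$ are $-\frac12(c^\ell)'(u)$ and $-\frac12(c^\ell)''(u)$. Thus $c^\ell$ is $C^2$ and supported in $[-L,L]$, and its second derivatives are bounded and equicontinuous as $\theta$ varies. For a continuous nondecreasing odd function $\zeta$, put
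\[
Z(v)=Z_\zeta(v):=\frac12\sum_\ell\int\zeta(c^\ell(u))\,c^\ell(u+v)\,du.
\]
Then $Z$ is $C^2$ and supported in $[-2L,2L]$, and
\begin{equation}\label{Z}
\sum_\ell\int\zeta(c^\ell(\theta\cdot y-v))\psi^\ell(y)\,dy=-Z'(v),\qquad
\sum_\ell\int\zeta(c^\ell(\theta\cdot y-v))\partial_\theta\psi^\ell(y)\,dy=-Z''(v).
\end{equation}
Let $U_j$, $V_j$ and $E$ denote $Z_\zeta$ for $\zeta=\rho_{\mu_j}$, $\zeta=\eta_{\mu_j}$ and $\zeta(c)=c$, respectively. Then $U_j+V_j=E$, and $V_j=0$ for $j\ge J$. The functions $U_j''$, $V_j''$ and $2^{-j\sigma}U_j''$ are uniformly bounded and equicontinuous.

All the positivity we need comes from item (i) of the next lemma. Its proof is the convexity argument familiar from Kato's inequality.

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item[(i)] $Z(v)\le Z(0)$ for all $v$, and so $Z'(0)=0$. Moreover, for $z>0$,
\begin{equation}\label{kato}
-\int_0^zZ'(y)y^{\sigma-1}dy\ge z^{\sigma-1}(Z(0)-Z(z))\ge0.
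\end{equation}
\item[(ii)] $-\sum_{j\in\Z}E'(2^jw)=\sgn w$.
\item[(iii)] $U_j(0)\ge\kappa\min\{1,2^{j\sigma}\}$. There is $j_0$, independent of $\theta$ and $\gl$, such that $V_j(0)-V_j(y)\ge\kappa\min\{y,1\}^2$ for $j\le j_0$ and $y>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\Xi(c):=\int_0^c\zeta$ is convex. Hence
\[
\zeta(c^\ell(u))\big(c^\ell(u+v)-c^\ell(u)\big)\le\Xi(c^\ell(u+v))-\Xi(c^\ell(u)).
\]
The right-hand side has integral zero, which gives $Z(v)\le Z(0)$. Integration by parts writes the left-hand side of \eqref{kato} as
\[
z^{\sigma-1}(Z(0)-Z(z))+(1-\sigma)\int_0^z(Z(0)-Z(y))y^{\sigma-2}dy,
\]
and the last term is nonnegative because $\sigma\le1$.

(ii) Conjugate the last identity of \eqref{cascade}, with $j=0$, by translations and average over $[0,1]^d$. Then $\qp_0$ becomes convolution with $h:=\sum_\ell\phi^\ell*\phi^\ell(-\cdot)$, which is even, compactly supported and of integral $1$. Likewise $\qp_1$ becomes convolution with $2^dh(2\cdot)$. Write $(h*s_{\theta,0})(x)=\Theta(\theta\cdot x)$. Applying the averaged identity to $s_{\theta,0}$ and using \eqref{Z}, we get $-E'(w)=\Theta(2w)-\Theta(w)$. The function $\Theta$ is continuous and odd, and equals $\sgn$ outside a bounded set. So the series telescopes to $\sgn w$.

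(iii) By (ii), $E(0)=\frac12\sum_\ell\|c^\ell_\theta\|_2^2$ is positive. It is continuous in $\theta$, so $E(0)\ge\kappa$. The first claim follows from $\rho_\mu(c)c\ge c^2\min\{1,(\mu/C)^\alpha\}$ for $|c|\le C$.

With $n=\lceil2L/y\rceil$ we have $\sqrt2\|c^\ell\|_2=\|c^\ell(\cdot+ny)-c^\ell\|_2\le n\|c^\ell(\cdot+y)-c^\ell\|_2$. Therefore
\[
E(0)-E(y)=\frac14\sum_\ell\|c^\ell(\cdot+y)-c^\ell\|_2^2\ge\kappa\min\{y,1\}^2.
\]
On the other hand, $U_j(0)-U_j(y)\le C2^{j\sigma}\min\{y,1\}^2$. Subtracting gives the second claim.
\end{proof}

Now define
\[
F(w):=-\sum_{j\in\Z}V_j'(2^jw),\qquad R(w):=-\sum_{j\in\Z}U_j'(2^jw).
\]
Both $|U_j'(v)|$ and $|V_j'(v)|$ are at most $C|v|$ and vanish for $|v|\ge2L$. So the sums of the absolute values of the terms are uniformly bounded. By Lemma~\ref{lem:Z} and $|U_j'|\le C2^{j\sigma}$,
\begin{equation}\label{FR}
F+R=\sgn,\qquad|F(w)|\le C\min\{|w|,1\},\qquad|R(w)|\le C(1+|w|)^{-\sigma}.
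\end{equation}
Furthermore $F\in C^1(\R)$, and
\begin{equation}\label{Fprime}
F'(w)=-\sum_{j<J}2^jV_j''(2^jw)\quad(w\in\R),\qquad F'(w)=\sum_{2^j|w|\le2L}2^jU_j''(2^jw)\quad(w\ne0).
\end{equation}
Put $G_a(w):=a^{-1}F'(w/a)$. Using the first series for $|w|\le1$ and the second for $|w|\ge1$, we obtain:
\begin{equation}\label{equi}
\parbox{0.85\textwidth}{on each compact subinterval of $(0,\infty)$, the functions $a\mapsto(1+|w|)^{1+\sigma}G_a(w)$ are bounded and equicontinuous, uniformly in $w$, $\theta$ and $\gl$.}
\end{equation}

We do not claim that $F$ is monotone. However, one fixed average of its dilates is. General results on making a function positive by convolution with a positive kernel are in \cite{de}; here \eqref{kato} permits an explicit choice.

\begin{lemma}\label{lem:avg}
There is a probability measure $P$ on a compact interval $[1,a_0]$, independent of $\theta$ and $\gl$, such that
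\[
\int G_a(w)\,dP(a)\ge\kappa(1+|w|)^{-1-\sigma},\qquad w\in\R.
\]
\end{lemma}

\begin{proof}
Replacing $\theta$ by $-\theta$ changes $F(w)$ into $-F(-w)$. So by continuity we may assume $w>0$. Put
\[
I(w):=\int_0^wR(y)y^{\sigma-1}dy=\sum_j2^{-j\sigma}I_j(2^jw),\qquad I_j(z):=-\int_0^zU_j'(y)y^{\sigma-1}dy.
\]
By Lemma~\ref{lem:Z}, $0\le I_j(z)\le C2^{j\sigma}z^\sigma$. For $z\ge2L$ we have $I_j(z)=I_j(2L)\ge\kappa\min\{1,2^{j\sigma}\}$.

It follows that $I(w)\ge\kappa\min\{w,1\}^\sigma$. Indeed, $R\ge\frac12$ on a fixed interval $(0,\delta)$, and for $w\ge\delta$ one fixed level with $2^j\delta\ge2L$ gives the bound.

Let $K$ be large. If $w\le\sqrt K$, then $I(w/K)\le C(w/K)^\sigma\le CK^{-\sigma/2}\min\{w,1\}^\sigma$. If $w\ge\sqrt K$, the levels with $2^jw\ge2LK$ cancel in $I(w)-I(w/K)$. The other levels contribute at most $C$ to $I(w/K)$. Hence
\[
I(w)-I(w/K)\ge\kappa\,\#\{j\le0:2L\le2^jw<2LK\}-C\ge\kappa\big(\tfrac12\log_2K-C\big)-C.
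\]
So for all large $K$,
\begin{equation}\label{I}
I(w)-I(w/K)\ge\kappa\min\{w,1\}^\sigma,\qquad w>0.
\end{equation}

Next let $\tilde I(w):=\int_0^wF(y)y^{\sigma-1}dy$. Apply \eqref{kato} to every $V_j$ and keep a single level. This gives
\[
\tilde I(w)\ge w^\sigma(2^jw)^{-1}\big(V_j(0)-V_j(2^jw)\big)\qquad\mbox{for each }j.
\]
Take the largest $j\le j_0$ with $2^jw\le1$. Then Lemma~\ref{lem:Z}(iii) yields $\tilde I(w)\ge\kappa w^\sigma\min\{w,1\}$. By \eqref{FR}, $\tilde I(w/K)\le CK^{-\sigma}w^\sigma\min\{w,1\}$. So for all large $K$,
\begin{equation}\label{It}
\tilde I(w)-\tilde I(w/K)\ge\kappa w^\sigma\min\{w,1\},\qquad w>0.
\end{equation}

Fix such a $K$. Let $P_1$ be the probability measure on $[1,K]$ with density $\gamma a^{-\sigma-1}$, where $\gamma$ is the normalizing constant. Put $H(w):=\int F(w/a)\,dP_1(a)$. Then
\[
H(w)=\gamma w^{-\sigma}\big(\tilde I(w)-\tilde I(w/K)\big),\qquad1-H(w)=\gamma w^{-\sigma}\big(I(w)-I(w/K)\big).
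\]
By \eqref{FR}, \eqref{I} and \eqref{It},
\begin{equation}\label{H}
H(w)\asymp\min\{w,1\},\qquad1-H(w)\asymp(1+w)^{-\sigma}.
\end{equation}

Finally, let $P$ be the law of the product of two independent variables, one with law $P_1$ and the other with density $(a\log S)^{-1}$ on $[1,S]$. Then
\[
w\int G_a(w)\,dP(a)=w\frac{d}{dw}\int_1^S\frac{H(w/a)}{a\log S}\,da=\frac{H(w)-H(w/S)}{\log S}.
\]
If $w\le\sqrt S$, then \eqref{H} gives $H(w)-H(w/S)\ge(\kappa-CS^{-1/2})\min\{w,1\}$. If $w\ge\sqrt S$, then $1+w\ge\sqrt S(1+w/S)$, and \eqref{H} gives $H(w)-H(w/S)\ge(\kappa-CS^{-\sigma/2})(1+w/S)^{-\sigma}$. A fixed large $S$ proves the lemma.
\end{proof}

To discretize the shifts we need Riemann sums whose error is small relative to $\mu^\alpha$. This is the only place where (a) or (b) is used.

\begin{lemma}\label{lem:riemann}
There is $\gep(M)\to0$ as $M\to\infty$ with the following property. For all $\theta$, $\ell$, $\mu>0$, $v\in\R$ and $z\in\R^d$, with $y_k:=(z-k)/M$,
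\[
\Big|M^{-d}\sum_{k\in\Z^d}\rho_\mu(c^\ell(\theta\cdot y_k-v))\partial_\theta\psi^\ell(y_k)-\int\rho_\mu(c^\ell(\theta\cdot y-v))\partial_\theta\psi^\ell(y)\,dy\Big|\le\gep(M)\mu^\alpha.
\]
With the identity in place of $\rho_\mu$, the same holds with the bound $\gep(M)$.
\end{lemma}

\begin{proof}
The last assertion follows from equicontinuity. The functions $h:=\mu^{-\alpha}\rho_\mu\circ c^\ell_\theta$ are uniformly bounded. Compare each term of the sum with the integral over a cube of side $1/M$ at $y_k$. Since $\nabla\psi$ is uniformly continuous, it suffices to show that
\begin{equation}\label{osc}
\sup_{\theta,\ell,\mu}\int\osc\big(h,[u-\delta,u+\delta]\big)\,du\to0\qquad\mbox{as }\delta\to0.
\end{equation}
If $\alpha<1$, then $\mu^{-\alpha}\rho_\mu$ is $(1-\alpha)$-H\"older uniformly in $\mu$, and \eqref{osc} follows. So let $\alpha=1$.

In case (a), $c^\ell_\theta$ is piecewise polynomial, with breakpoints at the projections of the vertices. Its degrees and number of pieces are bounded independently of $\theta$. So it has boundedly many intervals of monotonicity. Then $\Var(h)\le C$, and the integral in \eqref{osc} is at most $2C\delta$.

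In case (b), $\theta=\pm1$, and by reflection we may take $\theta=1$. Let $\mathcal V$ be the finite-dimensional space of functions on $[0,1]$ spanned by $1$ and the primitives of the entries of $g(\cdot-k)$, $k\in\Z$. By refinability, the restriction of $c^\ell$ to a dyadic interval of length at most $\frac12$ belongs to $\mathcal V$ after rescaling. By compactness of the unit sphere of $\mathcal V$, its nonzero elements are nonzero on sets of measure at least some $\delta_0>0$.

Thus $c^\ell$ vanishes identically near each nondyadic density point of its zero set. So the boundary of this zero set is a compact null set. Cover it by an open set of small measure. For $u$ outside this open set and small $\delta$, on $[u-\delta,u+\delta]$ the function $c^\ell$ either vanishes or is bounded away from zero, uniformly in $u$. On such intervals $h$ is Lipschitz uniformly in $\mu$. This proves \eqref{osc}.
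\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be odd, $\phi_M:=M^{-d}\phi(\cdot/M)$ and $\psi_M:=M^{-d}\psi(\cdot/M)$. For $j\ge0$, the points $k+2^jb/M$ with $k\in\Z^d$ and $b\in\{0,\dots,M-1\}^d$ run exactly once through $M^{-1}\Z^d$. So the system generated by $\{\phi_M;\psi_M\}$ is a unitary dilate of the union of $M^d$ translates of the original system, each weighted by $M^{-d/2}$. It is therefore tight; this is the oversampling argument of Chui and Shi \cite{cs}. Hence \eqref{PhiPsi} is a tight framelet for any odd $M_i$.

Let $\Th^M$ be the operator \eqref{Th} for $\{\phi_M;\psi_M\}$. The operator for $\{\Phi;\Psi\}$ is $N^{-1}\sum_i\Th^{M_i}_{\gl\sqrt N}$. So we must choose the $M_i$ such that $\sum_i\partial_\theta\Th^{M_i}_\gl s>0$ for all $s=s_{\theta,t}$ and $1\le\gl\le2^{d/2}$.

Fix $x$, and put $w:=(\theta\cdot x-t)/M$. We claim that
\begin{equation}\label{disc}
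|M\partial_\theta\Th^M_\gl s(x)-F'(w)|\le C\gep(M)(1+|w|)^{-1-\sigma}.
\end{equation}
For $\psi_M$ the function $c^\ell$ is replaced by $c^\ell(\cdot/M)$. So by \eqref{normalize}, the result of applying $M\partial_\theta$ to the terms of level $j$ with a nonlinearity $\zeta$ is
\[
2^jM^{-d}\sum_{\ell,k}\zeta\big(c^\ell(\theta\cdot y_k-2^jw)\big)\partial_\theta\psi^\ell(y_k),\qquad y_k=(2^jx-k)/M.
\]
By \eqref{Z}, this is a Riemann sum for $-2^jZ_\zeta''(2^jw)$. Both vanish if $2^j|w|>2L$.

Suppose $|w|\le2L$. Since $\nabla\qp_js=O(2^j)$ as $j\to-\infty$, \eqref{cascade} shows that $\partial_\theta\Th^M_\gl s$ is the sum of the differentiated $\eta$-terms of the levels $j<J$. By Lemma~\ref{lem:riemann} and the first series in \eqref{Fprime}, the error is at most $C\gep(M)\sum_{j<J}2^j$.

Suppose $|w|>2L$. Then $\qp_Js$ is constant near $x$, and we differentiate \eqref{Th} directly. By the second series in \eqref{Fprime}, the error is at most
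\[
C\gep(M)\sum_{2^j|w|\le2L}2^{j(1+\sigma)}\le C\gep(M)|w|^{-1-\sigma}.
\]
This proves \eqref{disc}.

Weak convergence of measures is uniform on bounded equicontinuous families. So by Lemma~\ref{lem:avg} and \eqref{equi}, there are $a_1,\dots,a_N\in[1,a_0]$ such that
\[
\frac1N\sum_{i=1}^NG_{a_i}(w)\ge\kappa(1+|w|)^{-1-\sigma}\qquad\mbox{for all }w,\theta,\gl.
\]
Let $M_0$ be large, and choose odd $M_i$ with $|M_i-M_0a_i|\le1$. With $w:=(\theta\cdot x-t)/M_0$, \eqref{disc} and \eqref{equi} give
\[
\frac{M_0}N\sum_{i=1}^N\partial_\theta\Th^{M_i}_\gl s(x)\ge(\kappa-o(1))(1+|w|)^{-1-\sigma}\qquad\mbox{as }M_0\to\infty,
\]
uniformly in $x,\theta,t,\gl$. This proves the first part of \eqref{monotone}. By \eqref{Th}, $\Th_\gl s(x)\to\pm1$ as $\theta\cdot x\to\pm\infty$, and the second part follows.
\end{proof}

\section{Hard Thresholding without the Gibbs Phenomenon}\label{sec:hard}

By Proposition~\ref{prop:obs}, hard thresholding can avoid the Gibbs phenomenon only if $\vmo(\psi)=1$. This is also the case left open for truncation in \cite{han19}. We now show that on the line there is no restriction on $\vmo(\tilde\psi)$, which governs sparsity.

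\begin{theorem}\label{thm:hard}
Let $m,r\in\N$. There is a dual framelet in $L_2(\R)$ consisting of compactly supported $C^r$ splines, with $\vmo(\tilde\psi)\ge m$ and the following property. If $f$ is bounded and measurable and has one-sided limits $a\pm b$ at $x_0$, then hard thresholding does not exhibit the Gibbs phenomenon at $x_0$. Coefficients of modulus exactly $\gl$ may be kept or discarded arbitrarily.

The same framelet has this property for every rule $\eta_\gl(c)=c\,\omega(|c|/\gl)$, where $\omega$ is nondecreasing, vanishes on $[0,1]$ and tends to $1$ at infinity.
\end{theorem}

The allowance for ties covers the selection of the $n$ largest coefficients. The count in the proof of Theorem~\ref{thm:soft} gives the error $O(n^{-m})$ here as well.

\begin{proof}
We may assume $m\ge2$. Let $n=2\nu\ge\max\{m+1,r+3\}$ be even. Let $B$ be the centered B-spline of order $n$, with support $[-\nu,\nu]$. Then $\sum_kB(\cdot-k)=1$ and $B=\sum_{|k|\le\nu}a_kB(2\cdot-k)$, where $a_k=a_{-k}\ge0$ and $\sum_ia_{k-2i}=1$ for all $k$. We call $\beta_{j,i}:=B(2^j\cdot-i)$ a \emph{bump of level $j$}. Write $s_t:=\sgn(\cdot-t)$, and put
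\[
p_0:=3^mn,\qquad D:=2p_0+2n,\qquad A:=2D+n.
\]
A \emph{pair} $(c,\psi)$ of compactly supported splines will stand for the generators $\tilde\psi:=-c'/2$ and $\psi$. Then $\la s_t,\tilde\psi_{j;k}\ra=2^{-j/2}c(2^jt-k)$, and $\tilde\psi$ has $m$ vanishing moments if $c$ has $m-1$.

\medskip\noindent\emph{Step 1: a decomposition of $s_t$ without cancellation.}
Let $e_l:=\sgn l$ for $|l|>A$ and $e_l:=0$ otherwise. Put $K_e(x,t):=\sum_{i,l}e_{l-i}B(t-i)B(x-l)$. By refinement,
\[
K_e(2x,2t)-K_e(x,t)=\sum_i\beta_{1,i}(t)w_i(2x-i),\qquad w_i(y):=\sum_lw_{l,i}B(y+i-l),
\]
where
\[
w_{l,i}:=e_{l-i}-\sum_{i',l'}a_{i-2i'}a_{l-2l'}e_{l'-i'}.
\]
The last sum is a convex combination of values $e_{l'-i'}$ with $|2(l'-i')-(l-i)|\le n$. Hence $w_{l,i}=0$ for $|l-i|\le A$ and for large $|l-i|$, and $w_{l,i}\sgn(l-i)\ge0$. By symmetry, $w_{2i-l,i}=-w_{l,i}$.

So $w_i$ is compactly supported, depends only on the parity of $i$, vanishes on $[-n,n]$, and satisfies $w_i(y)\sgn y\ge0$. The kernel $K_e$ vanishes near the diagonal and equals $\sgn(x-t)$ far from it. Telescoping gives
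\begin{equation}\label{whitney}
\sum_{j,i\in\Z}\beta_{j,i}(t)w_i(2^jx-i)=\sgn(x-t).
\end{equation}

\noindent\emph{Step 2: the functions $\phi$ and $\tilde\phi$.}
Let $g$ be an odd sequence supported in $A<|l|\le A+\lfloor m/2\rfloor$. Put
\[
u_l:=\tfrac12(e_{l+1}+g_{l+1}-e_l-g_l),\qquad\phi:=\sum_lu_lB(\cdot-l).
\]
Let $\tilde\phi$ be the B-spline of order $n-1$ centered at $-\frac12$, so that $B'=\tilde\phi-\tilde\phi(\cdot-1)$. We have $\sum_lu_l=1$, and $u$ is symmetric about $-\frac12$. The contribution of $g$ to $\sum_lu_l(l+\frac12)^{2i}$ is
\[
-\sum_{l>0}g_l\big((l+\tfrac12)^{2i}-(l-\tfrac12)^{2i}\big).
\]
For $1\le i\le\lfloor m/2\rfloor$, the polynomials in brackets form a basis of the odd polynomials of degree less than $2\lfloor m/2\rfloor$. So these moments can be prescribed arbitrarily. We choose $g$ such that the even function $\overline{\widehat{\tilde\phi}}\,\widehat\phi$ is $1+O(|\xi|^{m+1})$ at the origin.

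Since $\widehat B$ vanishes to order $n\ge m+1$ on $2\pi\Z\setminus\{0\}$, we obtain
\[
\overline{\widehat{\tilde\phi}(\xi)}\,\widehat\phi(\xi+2\pi k)=\delta_{k,0}+O(|\xi|^{m+1}),\qquad k\in\Z.
\]
This is the standard criterion for $\qp_0$ to reproduce the polynomials of degree at most $m$ \cite[Proposition~5.5.2]{hanbook}.

Let $K:=K_{e+g}$, defined as $K_e$ was. Then $\qp_0s_t(x)=K(x,t)$, because both sides have the same derivative in $t$ and tend to $1$ as $t\to-\infty$. So
\[
W(x,t):=K(2x,2t)-K(x,t)=(\qp_1-\qp_0)s_t(x).
\]
For a polynomial $q$ of degree at most $m$, integration by parts gives $\int W(x,t)q'(t)\,dt=2(\qp_1-\qp_0)q(x)=0$. Thus $W(x,\cdot)$ has $m$ vanishing moments. With $G:=\sum_lg_lB(\cdot-l)$,
\begin{equation}\label{W}
W(x,t)=\sum_i\beta_{1,i}(t)(w_i+G)(2x-i)-\sum_i\beta_{0,i}(t)G(x-i).
\end{equation}

\noindent\emph{Step 3: factorization of $W$.}
In this step the bumps of levels $0$ and $1$ are treated as independent symbols. We construct a finite list of pairs $(c,\psi)$ with three properties.
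\begin{enumerate}
\item[(P1)] The sum of $c(t-k)\psi(x-k)$ over the list and over $k\in\Z$ equals \eqref{W}, bump by bump.
\item[(P2)] Each $c$ is a combination of bumps with nonoverlapping supports and has $m-1$ vanishing moments. Each $\psi$ is a compactly supported $C^r$ spline of integral zero.
\item[(P3)] The center of every bump in $c$ is at distance at least $D$ from the support of $\psi$.
\end{enumerate}
Let $b_l:=B(2\cdot-l)$. Then $W(x,t)=\sum_lb_l(x)C_l(t)$, where
\[
C_l:=\sum_i(w_{l,i}+g_{l-i})\beta_{1,i}-\sum_{i,l'}a_{l-2l'}g_{l'-i}\beta_{0,i}.
\]
The $b_l$ are linearly independent, so every $C_l$ has $m$ vanishing moments. Also $C_{l+2}=C_l(\cdot-1)$. The oddness of $g$ and of $w_{i+\cdot,i}$ gives $\sum_lC_l=0$, symbol by symbol.

Hence $\bar C_l:=\sum_{l'\le l}C_{l'}$ is a finite combination of bumps, and $\bar C_{l+2}=\bar C_l(\cdot-1)$. Since $\bar C_l(\cdot-1)-\bar C_l=C_{l+1}+C_{l+2}$, it has $m-1$ vanishing moments. For any integer $l_0$,
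\[
\sum_lb_lC_l=\sum_l(b_l-b_{l+l_0})C_l+\sum_l(b_{l+l_0}-b_{l+l_0+1})\bar C_l.
\]
So the four pairs $(C_l,b_l-b_{l+l_0})$ and $(\bar C_l,b_{l+l_0}-b_{l+l_0+1})$ with $l=0,1$ satisfy (P1). The centers of the bumps in $C_l$ are at distance at least $(A-\nu)/2\ge D$ from the support of $b_l$. So (P3) holds for large $l_0$.

It remains to separate the bumps. Given one of these pairs $(c,\psi)$, choose $m-1$ bumps of level $0$ that are far from each other, from the bumps of $c$ and from the support of $\psi$. For each bump $\beta$ of $c$, there is a unique combination $\beta^*$ of the new bumps with the same moments of orders $0,\dots,m-2$ as $\beta$. If $c=\sum\gamma_\beta\beta$, then $\sum\gamma_\beta\beta^*=0$ by uniqueness. Replacing $(c,\psi)$ by the pairs $(\gamma_\beta(\beta-\beta^*),\psi)$ gives (P1)--(P3).

By (P2), every nonzero coefficient of $s_t$ comes from exactly one bump. Fix $\beta=\beta_{j,i}$ with $\beta(t)>0$, and put $y:=2^jx-i$. This bump occurs in boundedly many terms of the expansion, at levels $j$ and $j-1$. The coefficient of such a term has modulus $h2^{-j/2}\beta(t)$, and we call $h$ its \emph{height}. The term itself is $\beta(t)$ times a function of $y$, which we call its \emph{shape}.

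For our list, the heights lie in a fixed interval $[h_-,h_+]\subset(0,\infty)$. The shapes are bounded and vanish unless $D\le|y|\le D'$, for a fixed $D'$. By \eqref{W}, the shapes belonging to $\beta$ add up to $(w_i+G)-G=w_i$.

\medskip\noindent\emph{Step 4: the framelet.}
Let $\tau:=1.1$. Call a set $\Lambda$ of indices $(j,k,\ell)$, $j\in\Z$, \emph{admissible} for $s_t$ and $\gl$ if it contains every index whose coefficient has modulus at most $\gl/\tau$, and none whose coefficient has modulus greater than $\tau\gl$. We say that the terms in $\Lambda$ are \emph{discarded}. Put $z:=\gl2^{j/2}/\beta(t)$. Then a term belonging to $\beta$ is discarded if its height is at most $z/\tau$, and kept if its height exceeds $\tau z$.

Choose $H>\tau^2h_+/h_-$ and a large $N$. Replace the list by $N$ copies, the $q$th of which consists of the pairs $(H^qc,N^{-1}H^{-q}\psi)$. The terms of the $q$th copy belonging to $\beta$ are all kept or all discarded, unless $H^qh_-/\tau\le z<\tau H^qh_+$. These intervals are disjoint. So the discarded shapes add up to
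\begin{equation}\label{maindrop}
\vartheta w_i(y)+X(y),\qquad0\le\vartheta\le1,\qquad|X(y)|\le\frac{C_1}N\chi_{\{D\le|y|\le D'\}},
\end{equation}
where $C_1$ does not depend on $N$. Moreover, $X=0$ unless $z$ lies in a compact interval $\mathcal I\subset(0,\infty)$.

We now add pairs that cancel in the full expansion but dominate $X$ after thresholding. They use Prouhet's partition of the integers \cite{wri}. Let $\varsigma(p)$ be the sum of the ternary digits of $p$. For $\iota=0,1,2$, put
\[
c_\iota:=\sum_{0\le p<3^m}\big(1-3\chi_{\{\varsigma(p)\equiv\iota\ (\mathrm{mod}\ 3)\}}\big)\beta_{0,np}.
\]
Then $c_0+c_1+c_2=0$. If $\xi$ is a primitive cube root of unity, then
\[
\sum_{p<3^m}\xi^{\varsigma(p)}Y^p=\prod_{i<m}\big(1+\xi Y^{3^i}+\xi^2Y^{2\cdot3^i}\big)
\]
vanishes to order $m$ at $Y=1$. So each $c_\iota$ has $m$ vanishing moments.

Let $\Gamma$ be an odd compactly supported $C^r$ spline with $0\le\Gamma\le1$ on $[0,\infty)$, $\Gamma=0$ on $[0,p_0+n]$, and $\Gamma=1$ on $[D-p_0,D'+p_0]$. For $0\le p<3^m$, the function $\Gamma(y+np)\sgn y$ is nonnegative, vanishes for $|y|\le n$, and equals $1$ for $D\le|y|\le D'$.

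Let $h$ run through finitely many integer powers of $3/2$ such that the intervals $[\tau h,2h/\tau)$ cover $\mathcal I$. This is possible because $2/\tau^2>3/2$. Add the pairs $(hc_\iota,C_1\Gamma/(Nh))$ for these $h$ and $\iota=0,1,2$.

For given $h$ and $p$, the bump $\beta$ occurs in three new terms. Their heights are $h,h,2h$, and their shapes are $1,1,-2$ times $C_1\Gamma(y+np)/N$. If the third is discarded, then so are the first two, because $\tau^2<2$. So the discarded multiples add up to $0$, $1$ or $2$. The sum is $2$ if $\tau h\le z<2h/\tau$. It is $0$ unless $h/\tau\le z<2\tau h$, which holds for at most three values of $h$.

Let $\Delta_\beta$ be the sum of all discarded shapes belonging to $\beta$. Together with \eqref{maindrop}, we obtain
\begin{equation}\label{Delta}
0\le\Delta_\beta(y)\sgn y\le|w_i(y)|+\frac{C_2}N\chi_{\{n\le|y|\le D''\}},
\end{equation}
where $C_2$ and $D''$ do not depend on $N$.

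If $\beta_{j,i}(t)>0$ and $n\le|y|\le D''$, then $\sgn y=\sgn(x-t)$ and $\nu\le2^j|x-t|\le D''+\nu$. For given $x\ne t$, this leaves boundedly many $j$. Multiply \eqref{Delta} by $\beta_{j,i}(t)$, sum over $j$ and $i$, and use \eqref{whitney}. This gives
\[
0\le\sgn(x-t)\sum_\Lambda\la s_t,\tilde\psi^\ell_{j;k}\ra\psi^\ell_{j;k}(x)\le1+C_3/N.
\]
Fix $N\ge C_3$. Then for every admissible $\Lambda$,
\begin{equation}\label{robust}
\Big|s_t(x)-\sum_\Lambda\la s_t,\tilde\psi^\ell_{j;k}\ra\psi^\ell_{j;k}(x)\Big|\le1,\qquad x\ne t.
\end{equation}

Let us check that we have a dual framelet. The added pairs cancel, so (P1) gives the last identity of \eqref{cascade} for $j=0$ and every $s_t$. It extends to $L_2(\R)$ by density of step functions, and to all $j$ by dilation. The entries of $\psi$ and $\tilde\psi$ are compactly supported $C^r$ functions of integral zero, so both systems are Bessel. Finally, $\qp_jf\to f$ in $L_2(\R)$ because $\qp_01=1$.

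\medskip\noindent\emph{Step 5: general functions and rules.}
Write $f=a+bs_{x_0}+f_0$, where $f_0(x)\to0$ as $x\to x_0$, $x\ne x_0$. Let $J$ be as in the proof of Lemma~\ref{lem:local}, fix $q\in\N$, and let $(x,\gl)\to(x_0,0)$. The discarded terms of the levels $j<J-q$ contribute $O(2^{-q/2})$.

Consider the indices with $J-q\le j<J$ and $\psi^\ell_{j;k}(x)\ne0$. There the coefficients of $f$ and $bs_{x_0}$ differ by $o(\gl)$. So if $b\ne0$, there is eventually a set $\Lambda$, admissible for $s_{x_0}$ and $\gl/|b|$, that agrees on these indices with the set discarded for $f$. It contains all levels $j\ge J$. Since $\qp_Jf(x)=a+b\qp_Js_{x_0}(x)+o(1)$, we get for $x\ne x_0$
\[
\T_\gl f(x)=a+b\Big(s_{x_0}(x)-\sum_\Lambda\la s_{x_0},\tilde\psi^\ell_{j;k}\ra\psi^\ell_{j;k}(x)\Big)+o(1)+O(2^{-q/2}).
\]
If $b=0$, the same estimates give this formula without the middle term. By \eqref{robust}, the continuity of $\T_\gl f$ and $q\to\infty$, we conclude that $\limsup|\T_\gl f(x)-a|\le|b|$.

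For a general rule, write $\omega=\int_0^1\chi_{\{\omega>v\}}\,dv$. Each set $\{\omega>v\}$ with $0<v<1$ is a half-line with endpoint $u_v\ge1$. So $\T_\gl f$ is the average over $v$ of hard thresholdings of $f$ with thresholds $u_v\gl$. These are bounded uniformly in the threshold, by \eqref{Th} with $J$ as above or by $\T_\gl f=\qp_0f$ when $J\le0$. Fatou's lemma completes the proof.
\end{proof}

We finish with the limitations of these results. We have not tried to minimize the number or the supports of the generators, and our constructions make them large. Corners and junctions are not edges in the sense of Definition~\ref{def:edge}. Soft thresholding in tight framelets for $d=3,4$ lies between Theorem~\ref{thm:main} and Proposition~\ref{prop:obs} and remains open. So does the analogue of Theorem~\ref{thm:hard} for $d\ge2$.

\end{document}
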